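\documentclass[10pt]{amsart}

\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\w}{\wedge}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title{Golod Products of Ideals via Split Syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of VandeBogert's theorem that $R/I\m$ is Golod for every proper ideal $I$ of a $3$-dimensional regular local ring $(R,\m)$. Two direct sum decompositions of syzygy modules yield the Poincar\'e series of the residue field, so neither Massey operations nor Golod's theorem is needed. We also give a short proof, with no passage to Gorenstein quotients, of the theorem of Limbu and Vraciu that every product of two proper ideals of $R$ is Golod. We finish with a direct verification of VandeBogert's non-Golod products in grade at least $4$.
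\end{abstract}

\maketitle

\section{Introduction}

Let $(S,\n,k)$ be a Noetherian local ring of embedding dimension $e$, and let $h_i$ be the $k$-dimension of its $i$th Koszul homology. By a result of Serre, the Poincar\'e series of $k$ is bounded term by term:
\begin{equation}\label{eq:serre}
P^S_k(t)\leq \frac{(1+t)^e}{1-\sum_{i\geq 1}h_it^{i+1}}.
\end{equation}
The rings attaining this bound are called Golod rings. Equality is usually proved through a theorem of Golod \cite{golod}, which builds the entire minimal resolution of $k$ out of a trivial Massey operation on the Koszul complex.

De Stefani \cite{destefani} showed that a product of proper ideals in $4$ variables can fail to define a Golod ring. In $3$ variables, Dao and De Stefani \cite{daodestefani} ruled this out for monomial ideals. They asked about arbitrary homogeneous ideals, noting that the question was open even when one factor is the maximal ideal. That case is the main theorem of VandeBogert \cite[Theorem 3.7]{vdb}: \emph{if $(R,\m)$ is a regular local ring of dimension $3$ and $I$ is a proper ideal, then $R/I\m$ is Golod.} His proof uses trimming complexes, DG-algebra structures on them, and the classification of Tor-algebras in codepth $3$.

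Limbu and Vraciu have since settled the question for all products \cite[Theorem 6.3]{lv}. Their paper also contains the simplest earlier argument for $I\m$ that we know, \cite[Corollary 2.7]{lv}. It is stated for $I\subseteq\m^2$, though that restriction is inessential. They observe that the first Koszul homology is represented by cycles with coefficients in $I$, while all cycles of positive degree have coefficients in $\m$. From this they construct a trivial Massey operation, and Golod's theorem then gives equality in \eqref{eq:serre}.

Our proof of VandeBogert's theorem (Theorem \ref{thm:main}) starts from the same two observations, but dispenses with both the Massey operation and Golod's theorem. Write $Z_i$ and $B_i$ for the Koszul cycles and boundaries of $S=R/I\m$, and $\Omega$ for the first syzygy in a minimal resolution over $S$. We show that
$$Z_1\cong B_1\oplus k^{h_1}\qquad\text{and}\qquad \Omega Z_2\cong k^{h_3}\oplus\n^{h_2}.$$
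This gives a linear equation for $P^S_k(t)$ whose solution is the right side of \eqref{eq:serre}. The only prerequisites are minimal free resolutions and the exactness of the Koszul complex of $R$, and there are no cases to distinguish. The simplification is thus in the proof as a whole, counted from the definition by Poincar\'e series. If Golod's theorem is taken for granted, the argument of \cite{lv} is shorter on the page; see Remark \ref{rem:massey}.

Splittings of this kind have precedents. Copies of $k$ split off the second syzygy of $k$ in the theory of Burch rings \cite{dkt}, and \cite{cdekpu} decomposes high syzygies of $k$ over a ring already known to be Golod. Here the splittings are found by hand and Golodness is deduced from them.

Section \ref{sec:background} fixes notation and records some basic facts. Section \ref{sec:main} proves the main theorem. Section \ref{sec:other}, which the main theorem does not depend on, gives short proofs of the Limbu--Vraciu theorem and of the two other results announced in the abstract of \cite{vdb}.

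\section{Golod Rings and Koszul Complexes}\label{sec:background}

This section collects the standard material used in the proof. Throughout, $(R,\m,k)$ is a regular local ring. The results also hold for homogeneous ideals in a standard graded polynomial ring over a field, since localizing at the irrelevant ideal changes neither side of \eqref{eq:serre}.

\begin{notation}\label{not:koszul}
Let $(K_\bullet,d)$ be the Koszul complex on minimal generators $x_1,\dots,x_e$ of $\m$, with its exterior product and its usual basis $\{e_\sigma\}$. It is a free resolution of $k$ over $R$.

Let $S$ be the quotient of $R$ by an ideal contained in $\m^2$, and put $\n=\m S$. Then $S$ has embedding dimension $e$ and Koszul complex $K^S_\bullet=K_\bullet\otimes_RS$. The cycles, boundaries and homology of $K^S_\bullet$ are denoted $Z_i$, $B_i$ and $H_i$. Note that $B_0=\n$. The Leibniz rule gives
\begin{equation}\label{eq:leibniz}
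d(u\w z)=(du)\,z\qquad\text{for } u\in K_1^S,\ z\in Z_i.
\end{equation}
In particular $\n H_i=0$, and we set $h_i=\dim_kH_i$.
\end{notation}

For a finitely generated $S$-module $M$, let $P_M=\sum_i\beta_it^i$, where the $\beta_i$ are the ranks in the minimal free resolution of $M$ over $S$. By the construction of that resolution,
\begin{equation}\label{eq:shift}
P_M=b+tP_N\qquad\text{whenever } M\cong S^b/N \text{ with } N\subseteq \n S^b.
\end{equation}

\begin{definition}
The ring $S$ is \emph{Golod} if equality holds in \eqref{eq:serre}, that is, if
$$P_k=(1+t)^e+\sum_{i\geq1}h_it^{i+1}P_k.$$
\end{definition}

\begin{obs}\label{obs:cycles}
For every $i\geq1$ one has $Z_i\subseteq\n K_i^S$.
\end{obs}

\begin{proof}
Lift a cycle to $\sum c_\sigma e_\sigma\in K_i$. For $|\tau|=i-1$, the coefficient of $e_\tau$ in its differential is $\sum_{j\notin\tau}\pm c_{\tau\cup\{j\}}x_j$, and this lies in $\m^2$. The $x_j$ are linearly independent modulo $\m^2$, so every $c_\sigma$ lies in $\m$.
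\end{proof}

\section{The Poincar\'e Series of $R/I\m$ in Dimension $3$}\label{sec:main}

We now establish the two splittings and read off the Poincar\'e series.

\begin{setup}\label{set:main}
Let $\dim R=3$, let $I$ be any proper ideal of $R$, and put $S=R/I\m$. Since $I\m\subseteq\m^2$, Notation \ref{not:koszul} applies. Since $K_4=0$, we have $B_3=0$ and $Z_3\cong k^{h_3}$.
\end{setup}

\begin{lemma}\label{lem:first}
In Setup \ref{set:main}, one has $Z_1\cong B_1\oplus k^{h_1}$ and $Z_1\w Z_2=0$.
\end{lemma}

\begin{proof}
An element $u\in K_1$ becomes a cycle over $S$ exactly when $du\in I\m=d(IK_1)$. As $K_\bullet$ is exact in degree $1$, this gives
$$Z_1=B_1+IK_1^S.$$
The module $IK_1^S$ is killed by $\n$, so it is a $k$-vector space. If $V$ is a complement in it to $B_1\cap IK_1^S$, then $Z_1=B_1\oplus V$ and $V\cong H_1$. Finally, $B_1\w Z_2\subseteq B_3=0$, and $V\w Z_2\subseteq I\n K_3^S=0$ by Observation \ref{obs:cycles}.
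\end{proof}

\begin{lemma}\label{lem:second}
In Setup \ref{set:main}, one has $Z_2\cong S^{1+h_2}/N$, where $N\subseteq\n S^{1+h_2}$ and $N\cong k^{h_3}\oplus\n^{h_2}$.
\end{lemma}

\begin{proof}
Put $h=h_2$, and choose cycles $z_1,\dots,z_h$ whose classes form a basis of $H_2$. Recall that $K_3^S\cong S$, and let $N$ be the kernel of the surjection
$$K_3^S\oplus S^h\to Z_2,\qquad (y,r_1,\dots,r_h)\mapsto \sum_j r_jz_j-dy.$$
The classes $[z_j]$ are linearly independent, so an element of $N$ has all $r_j\in\n$. Projection therefore gives a map $N\to\n^h$, with kernel $Z_3\cong k^{h_3}$. Since $\n=d(K_1^S)$, this map has the $S$-linear section
$$(du_1,\dots,du_h)\mapsto\Big(\sum_j u_j\w z_j,\ du_1,\dots,du_h\Big)\qquad(u_j\in K_1^S).$$
Indeed, the formula is well defined because $Z_1\w Z_2=0$, and its values lie in $N$ by \eqref{eq:leibniz}. Thus $N$ is the direct sum of $Z_3$ and the image of the section. Both lie in $\n(K_3^S\oplus S^h)$ by Observation \ref{obs:cycles}.
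\end{proof}

\begin{theorem}[{\cite[Theorem 3.7]{vdb}}]\label{thm:main}
If $(R,\m,k)$ is a regular local ring of dimension $3$, then $R/I\m$ is Golod for every proper ideal $I$.
\end{theorem}

\begin{proof}
Apply \eqref{eq:shift} to $k=S/\n$, to $\n\cong K_1^S/Z_1$, to $B_1\cong K_2^S/Z_2$, and to $Z_2\cong S^{1+h_2}/N$. By Observation \ref{obs:cycles} and the two lemmas,
\begin{align*}
P_k&=1+tP_\n,\\
P_\n&=3+t(P_{B_1}+h_1P_k),\\
P_{B_1}&=3+tP_{Z_2},\\
P_{Z_2}&=1+h_2+t(h_2P_\n+h_3P_k)=1+(h_2+h_3t)P_k.
\end{align*}
Substituting each line into the one above it gives
\[P_k=(1+t)^3+(h_1t^2+h_2t^3+h_3t^4)P_k.\qedhere\]
\end{proof}

\begin{remark}\label{rem:massey}
In \cite{vdb}, Golodness is defined by the equivalent condition that $K^S_\bullet$ has a trivial Massey operation (recalled in Section \ref{sec:other}). That form of the theorem is also visible in the proof of Lemma \ref{lem:first}. Represent a homogeneous basis of $H_{\geq1}$ by cycles, taking those of degree $1$ in $V$. Then $V$ annihilates all cycles of positive degree, and the remaining products lie in degree at least $4$. So all products of representatives vanish, and the higher values of the operation can be taken to be zero. This is the argument of \cite[Corollary 2.7]{lv}.
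\end{remark}

\section{On Other Golod and Non-Golod Products of Ideals}\label{sec:other}

We turn to products in which neither factor need be $\m$. In this section we do use Golod's theorem (\cite{golod}; see also \cite[Section 5.2]{avramov}). It states that $S$ is Golod if and only if $K^S_\bullet$ has a \emph{trivial Massey operation}. This is a function $\mu$, from nonempty words in a homogeneous basis of $H_{\geq1}$ to $K^S_\bullet$, such that $\mu(b)$ is a cycle representing $b$ and
\begin{equation}\label{eq:massey}
d\mu(b_1,\dots,b_p)=\sum_{j=1}^{p-1}\overline{\mu(b_1,\dots,b_j)}\w\mu(b_{j+1},\dots,b_p),
\end{equation}
where $\overline a=(-1)^{|a|+1}a$. In particular, a Golod ring has $H_{\geq1}\cdot H_{\geq1}=0$. The converse in embedding dimension $3$ is well known.

\begin{obs}\label{obs:products}
If $e=3$ and $H_1\cdot H_1=H_1\cdot H_2=0$, then $S$ is Golod.
\end{obs}

\begin{proof}
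Choose any representatives $\mu(b)$. For $b,b'$ of degree $1$, choose $\mu(b,b')\in K_3^S$ satisfying \eqref{eq:massey}. Set $\mu=0$ on all remaining words. For those words, each term on the right of \eqref{eq:massey} lies in $B_3=0$ or in $K^S_{\geq4}=0$.
\end{proof}

The next lemma is the main step. It uses the standard product on $\Tor^R(A,B)$ for commutative $R$-algebras $A$ and $B$ \cite[Chapter XI]{ce}. This product is natural in $A$ and $B$, and on $\Tor^R(A,k)=H(A\otimes K_\bullet)$ it is induced by the exterior product.

\begin{lemma}\label{lem:key}
Let $\dim R=3$, and let $I$ and $J$ be proper ideals. Suppose that $u\in K_1$ and $z\in K_2$ satisfy $f:=du\in I$ and $dz\in IJK_1$. If $u\w z\notin IK_3$, then $I\subseteq(f)+\m J$.
\end{lemma}

\begin{proof}
Put $L=(f)+\m J\subseteq\m$, and let $F_\bullet$ be the minimal free resolution of $R/I$ over $R$. We first show that $[u]$ and $[z]$ lie in the image of the algebra map
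$$\rho:\Tor^R(R/I,R/L)\to\Tor^R(R/I,k)=H(K_\bullet/IK_\bullet).$$
In degree $1$, $\rho$ is the natural map $(I\cap L)/IL\to I/I\m$. Here $[u]$ corresponds, up to sign, to the class of $f$, and $f\in I\cap L$.

For degree $2$, let $U=\Ker(F_1\to I)$. The connecting maps give an isomorphism
$$\Tor_2^R(R/I,M)\cong\Ker(U\otimes M\to F_1\otimes M),$$
natural in $M$. For $M=k$, the image of $[z]$ is found, up to sign, by lifting $dz\in I\otimes K_1$ to some $y\in F_1\otimes K_1$ and taking the class of $(1\otimes d)y\in U$. As $dz\in IJK_1$, we may take $y\in J(F_1\otimes K_1)$. Then $(1\otimes d)y\in\m JF_1\subseteq LF_1$. The same element thus defines a class for $M=R/L$, and so $[z]$ is in the image of $\rho$.

Consequently $[u\w z]=\rho(\gamma)$ for some $\gamma\in\Tor_3^R(R/I,R/L)$. This class is nonzero, because $u\w z\notin IK_3$ and $K_4=0$. Since $F_4=0$, we may regard $\gamma$ as an element of the free $R/L$-module $F_3/LF_3$. It is nonzero modulo $\m$, so one of its coordinates is a unit and its annihilator is $L$. But $I$ kills $\Tor^R(R/I,R/L)$, so $I\subseteq L$.
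\end{proof}

The following theorem includes the result of \cite[Proposition 4.10]{vdb} that $\mfa I$ is Golod in dimension $3$ for any complete intersection $\mfa\subseteq I$. Limbu and Vraciu also reduce it to products in Koszul homology, and the device of adding a power of $\m$ occurs in \cite[Lemma 6.2]{lv}, where it leads to irreducible ideals and Artinian Gorenstein quotients. The only difference we claim is that Lemma \ref{lem:key} holds for all ideals, so no Gorenstein quotient is needed.

\begin{theorem}[{\cite[Theorem 6.3]{lv}}]\label{thm:IJ}
If $\dim R=3$ and $I$, $J$ are proper ideals, then $S=R/IJ$ is Golod.
\end{theorem}

\begin{proof}
Since $K_\bullet$ is exact in degree $1$, the space $H_1$ is spanned by the classes $[fv]$ with $f\in I$, $v\in K_1$ and $g:=dv\in J$. Choose $u\in K_1$ with $du=f$. Then $d(u\w v)=fv-gu$, so $[fv]=[gu]$. Each spanning class thus has one representative in $IK_1$ and another in $JK_1$, and therefore $H_1\cdot H_1=0$.

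Now suppose that $[fv][z]=[gu][z]\neq0$ for some $z\in K_2$ with $dz\in IJK_1$. Then $v\w z\notin JK_3$ and $u\w z\notin IK_3$. By Krull's intersection theorem, this remains true with $I'=I+\m^n$ and $J'=J+\m^n$ in place of $I$ and $J$, for $n$ large. Two applications of Lemma \ref{lem:key} give
$$I'\subseteq(f)+\m J'\qquad\text{and}\qquad J'\subseteq(g)+\m I'.$$
By Nakayama's lemma, $I'+J'=(f,g)$. This ideal has height $3$ and two generators, contradicting Krull's height theorem. Hence $H_1\cdot H_2=0$, and Observation \ref{obs:products} applies.
\end{proof}

VandeBogert's non-Golod products can likewise be checked in the Koszul complex, without resolving them. The cycles below generalize those exhibited for De Stefani's example in \cite[Section 2]{daodestefani}. A similar lifting of a nonzero product is used in \cite[Section 3]{lv}.

\begin{prop}[{\cite[Proposition 4.9]{vdb}}]\label{prop:non}
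Let $R$ have any dimension, and let $I$ be a proper ideal. If $\mfa\subseteq\m I$ is generated by a regular sequence $a_1,\dots,a_c$ with $c\geq4$, then $R/\mfa I$ is not Golod.
\end{prop}

\begin{proof}
Choose $u_i\in IK_1$ with $du_i=a_i$. Then $d(u_i\w u_j)=a_iu_j-a_ju_i\in\mfa IK_1$, so $u_1\w u_2$ and $u_3\w u_4$ are cycles modulo $\mfa I$. The Koszul complex on the $a_i$ is the minimal resolution of $R/\mfa$. Hence $H(K_\bullet/\mfa K_\bullet)=\Tor^R(R/\mfa,k)$ is the exterior algebra on its degree $1$ part $\mfa/\m\mfa$, which has basis $[u_1],\dots,[u_c]$. The product $[u_1\w u_2][u_3\w u_4]$ has nonzero image in this algebra, so it is nonzero in $H(K_\bullet/\mfa IK_\bullet)$.
\end{proof}

Such an $\mfa$ exists whenever $I$ has grade at least $4$, since $I$ and $\m I$ have the same radical. Taking $I=\m$ shows that Theorems \ref{thm:main} and \ref{thm:IJ} fail in every dimension greater than $3$.

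\end{document}
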